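\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\se}{\sigma_{\rm ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Spectral comparison by test functions]{Spectral comparison for
discrete Laplacians by transfer of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
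\subjclass[2020]{05C63, 47A10, 47A63, 47B25, 60J27}
\keywords{discrete Laplacian, essential spectrum, comparison theorem,
curvature growth, stochastic completeness}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonnefont and Gol\'enia which compares
the bottoms of the spectra, and of the essential spectra, of two weighted
graphs. An explicit formula turns a test function on the first graph into a
radial test function on the second one, without increasing the Rayleigh
quotient. No super-harmonic function, heat kernel or Markov chain is involved.
We also weaken the hypotheses. Their results on Weyl asymptotics and on
stochastic completeness are recovered by separate direct arguments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graph which branches faster than another one is expected to have a higher
ground state energy. On manifolds, statements of this kind go back to Cheng
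\cite{Ch}. On weighted graphs, Keller, Lenz and Wojciechowski
\cite[Theorem 4]{KLW} proved such a statement when one of the two graphs is
weakly spherically symmetric. Bonnefont and Gol\'enia \cite[Theorem 10.4]{BG}
removed the symmetry, relaxed the condition on the degrees and included the
essential spectrum. This last theorem is the subject of the present note.

Let us describe it. Two weighted graphs $\Gr$ and $\Hr$ are cut into finite
spheres $S_0,S_1,\dots$, and $\deg_\pm(x)$ is the weighted degree of $x\in S_n$
towards $S_{n\pm1}$. Suppose that, at each level $n$, the values of $\deg_+$ and
of $\deg_+/\deg_-$ on $\Gr$ dominate those on $\Hr$. Then
\[
\inf\sigma(\Delta_\Gr)\geq\inf\sigma(\Delta_\Hr)
\quad\text{and}\quad
\inf\se(\Delta_\Gr)\geq\inf\se(\Delta_\Hr).
\]
For the second inequality, \cite{BG} requires either that the vertex weights of
$\Hr$ be bounded away from zero, or that $\Hr$ be weakly spherically symmetric
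and of infinite measure.

Our proof rests on one formula. Given $f$ with finite support in $\Gr$, we set
\[
f^*(y):=\max_{n\geq|y|}\bigg(\frac1{E_n}\sum_{x\in S_n^\Gr}
\eta^\Gr_+(x)|f(x)|^2\bigg)^{1/2}
\]
for each vertex $y$ of $\Hr$. Here $|y|$ is the level of $y$, $\eta_+^\Gr(x)$ is
the weight of the edges going outwards from $x$, and $E_n$ is the weight of the
edges between $S_n^\Hr$ and $S_{n+1}^\Hr$. The norm of $f^*$ is at least that of
$f$ and, by the triangle inequality, its energy is at most that of $f$. This
leads to the following results.

\begin{itemize}
\item The comparison theorem holds in full, and for the essential spectrum it is
enough that $\Hr$ has infinite measure or that $\sum_n1/E_n<\infty$, see Theorem
\ref{t:main}.
\item The degrees of $\Hr$ matter only through their means over spheres, see
Remark \ref{r:strength}.
\item For a weakly spherically symmetric $\Hr$ with $\inf\se(\Delta_\Hr)>0$, the
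condition in the first item is also necessary, see Proposition \ref{p:sharp}.
\end{itemize}

The proof in \cite{BG} goes through an Allegretto--Piepenbrink theorem for the
spectrum and the essential spectrum, a Harnack inequality with a limiting
procedure, a probabilistic representation of super-harmonic functions, a
coupling of two Markov chains and the Hardy inequality. When $\Hr$ is weakly
spherically symmetric, \cite[Remark 10.5]{BG} avoids the coupling by
transplanting a non-increasing super-harmonic function from $\Hr$ to $\Gr$. This
is the closest argument that we know of. It still needs the
Allegretto--Piepenbrink theorem to produce that function. The proof in
\cite{KLW} compares heat kernels and uses their large time behavior. We need
none of these tools. The spectral theory that we use consists of the Rayleigh
principle and the Persson formula, on which \cite{BG} relies as well.

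The two ingredients of $f^*$ are classical when taken separately. Taking an
$L^2$ norm in some of the variables lowers the Dirichlet energy, see \cite{HO}
and \cite[Theorem 7.8]{LL}. For the linear mean on a weakly spherically
symmetric graph, see \cite[Lemma 3.1]{HKMRW}. The least non-increasing majorant
is a standard device for weighted inequalities, e.g., \cite{Si}. The point here
is to combine them, with weights taken from both graphs. Sphere means of the
degrees are used in \cite{MW} and \cite{AS} to compare curvatures and volumes.

Section \ref{s:not} fixes the setting. Section \ref{s:transfer} establishes the
two inequalities for $f^*$, and Section \ref{s:main} derives the comparison
theorem from them. Sections \ref{s:weyl} and \ref{s:sc} are complements, not
needed for that theorem. There we reprove by standard means the Weyl asymptotics
and the comparison for stochastic completeness of \cite{BG}. Appendix
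\ref{s:persson} contains a proof of the Persson formula. Statement numbers in
\cite{BG} refer to the arXiv version of June 2014.

\section{Notation}\label{s:not}

\subsection{Graphs and Laplacians}
We work in the setting of \cite{BG}. A \emph{weighted graph} $\Gr=(\Vr,\Er,m)$
consists of a countable set $\Vr$, a symmetric edge weight
$\Er:\Vr\times\Vr\to[0,\infty)$ and a measure $m:\Vr\to(0,\infty)$. All graphs
are locally finite and have only infinite connected components. Let $\|\cdot\|$
be the norm of $\ell^2(\Vr,m)$ and $\Cc_c(\Vr)$ the space of complex functions
with finite support. We put
\[
Q_\Gr(f):=\frac12\sum_{x,z\in\Vr}\Er(x,z)|f(x)-f(z)|^2,
\qquad f\in\Cc_c(\Vr).
\]
The \emph{Laplacian} $\Delta_\Gr$ is the self-adjoint operator associated with
the closure of this form. Equivalently, it is the Friedrichs extension of the
restriction to $\Cc_c(\Vr)$ of
\[
\tilde\Delta_\Gr f(x):=\frac1{m(x)}\sum_{z\in\Vr}\Er(x,z)(f(x)-f(z)).
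\]

\subsection{Spheres and degrees}
Each graph comes with a \emph{1-dimensional decomposition}. This is a partition
of $\Vr$ into finite non-empty sets $(S_n)_{n\geq0}$ such that no edge joins
$S_n$ to $S_k$ when $|n-k|\geq2$. Let $B_N:=S_0\cup\dots\cup S_N$ and
$S_{-1}:=\emptyset$. For $x\in S_n$ we write $|x|:=n$ and
\[
\eta_\pm(x):=\sum_{z\in S_{n\pm1}}\Er(x,z),\qquad
\eta_0(x):=\sum_{z\in S_n}\Er(x,z),\qquad
\deg_a(x):=\frac{\eta_a(x)}{m(x)},
\]
where $a\in\{-,0,+\}$. We also set $\deg:=\deg_-+\deg_0+\deg_+$. A function of
$|x|$ alone is \emph{radial}, and the graph is \emph{weakly spherically
symmetric} if $\deg_+$ and $\deg_-$ are radial. Superscripts indicate the graph
when needed.

\subsection{Two variational formulas}
Since $\Cc_c(\Vr)$ is a form core, the Rayleigh principle gives
\begin{equation}\label{e:rayleigh}
\inf\sigma(\Delta_\Gr)=\inf\{Q_\Gr(f):\ f\in\Cc_c(\Vr),\ \|f\|=1\}.
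\end{equation}
The finite numbers
\[
\mu_N(\Gr):=\inf\{Q_\Gr(f):\ f\in\Cc_c(\Vr),\ \|f\|=1,\ f=0\text{ on }B_N\}
\]
form a non-decreasing sequence. With $\inf\emptyset:=+\infty$, the Persson
formula (see \cite{KL} or Appendix \ref{s:persson}) states that
\begin{equation}\label{e:persson}
\inf\se(\Delta_\Gr)=\lim_{N\to\infty}\mu_N(\Gr).
\end{equation}

\subsection{Weak-curvature growth}

\begin{definition}[{\cite[Definition 10.2]{BG}}]
The graph $\Gr$ has \emph{stronger weak-curvature growth} than $\Hr$ if, whenever
$x\in\Vr^\Gr$, $y\in\Vr^\Hr$ and $|x|=|y|$,
\begin{equation}\label{e:growth}
\deg_+^\Gr(x)\geq\deg_+^\Hr(y)
\quad\text{and}\quad
\deg_+^\Gr(x)\deg_-^\Hr(y)\geq\deg_-^\Gr(x)\deg_+^\Hr(y).
\end{equation}
\end{definition}

In \cite{BG} the second condition is written with the quotients $\deg_+/\deg_-$.
We have cleared the denominators, since they may vanish.

From now on, $M_n$ and $E_n$ always refer to $\Hr$:
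\[
M_n:=m^\Hr(S_n^\Hr),\qquad
E_n:=\sum_{y\in S_n^\Hr}\eta_+^\Hr(y)=\sum_{y\in S_{n+1}^\Hr}\eta_-^\Hr(y),
\qquad E_{-1}:=0.
\]
For $n\geq0$ we have $E_n>0$, as otherwise $B_n^\Hr$ would contain a finite
connected component. If $u(y)=u_{|y|}$ is radial with finite support in $\Hr$,
then
\begin{equation}\label{e:radial}
\|u\|^2=\sum_{n\geq0}M_n|u_n|^2
\quad\text{and}\quad
Q_\Hr(u)=\sum_{n\geq0}E_n|u_n-u_{n+1}|^2.
\end{equation}
Multiplying \eqref{e:growth} by $m^\Hr(y)$ and summing over $y\in S_n^\Hr$, we
get
\begin{equation}\label{e:mean}
M_n\,\eta_+^\Gr(x)\geq E_n\,m^\Gr(x)
\quad\text{and}\quad
E_{n-1}\,\eta_+^\Gr(x)\geq E_n\,\eta_-^\Gr(x)
\end{equation}
for all $n\geq0$ and $x\in S_n^\Gr$.

\section{Transfer of test functions}\label{s:transfer}

Given $f\in\Cc_c(\Vr^\Gr)$, we define
\[
g_n:=\bigg(\frac1{E_n}\sum_{x\in S_n^\Gr}\eta_+^\Gr(x)|f(x)|^2\bigg)^{1/2},
\qquad h_n:=\max_{k\geq n}g_k,
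\qquad f^*(y):=h_{|y|}.
\]
Both sequences vanish for large $n$, so $f^*\in\Cc_c(\Vr^\Hr)$.

\begin{proposition}\label{p:transfer}
Assume \eqref{e:mean}. Then, for all $f\in\Cc_c(\Vr^\Gr)$,
\[
\|f^*\|\geq\|f\|\quad\text{and}\quad Q_\Hr(f^*)\leq Q_\Gr(f).
\]
\end{proposition}

\begin{proof}
The first half of \eqref{e:mean} gives
$M_nh_n^2\geq M_ng_n^2\geq\sum_{x\in S_n^\Gr}m^\Gr(x)|f(x)|^2$. Summing over $n$
proves the first inequality.

For the second one, we work in $\ell^2(S_n^\Gr\times S_{n+1}^\Gr,\Er^\Gr)$. The
function $(x,z)\mapsto f(x)$ has squared norm $E_ng_n^2$. By the second half of
\eqref{e:mean} at level $n+1$, the function $(x,z)\mapsto f(z)$ has squared norm
\begin{equation}\label{e:inner}
\sum_{z\in S_{n+1}^\Gr}\eta_-^\Gr(z)|f(z)|^2
\leq\frac{E_n}{E_{n+1}}\sum_{z\in S_{n+1}^\Gr}\eta_+^\Gr(z)|f(z)|^2
=E_ng_{n+1}^2.
\end{equation}
Writing $t_+:=\max(t,0)$, we deduce from the triangle inequality that
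\begin{equation}\label{e:triangle}
E_n(g_n-g_{n+1})_+^2\leq
\sum_{x\in S_n^\Gr}\sum_{z\in S_{n+1}^\Gr}\Er^\Gr(x,z)|f(x)-f(z)|^2.
\end{equation}
Since $h_n=\max(g_n,h_{n+1})$ and $h_{n+1}\geq g_{n+1}$, we also have
\[
0\leq h_n-h_{n+1}=(g_n-h_{n+1})_+\leq(g_n-g_{n+1})_+.
\]
It remains to sum \eqref{e:triangle} over $n$ and to use \eqref{e:radial}.
\end{proof}

\section{Comparison of spectra and of essential spectra}\label{s:main}

\subsection{The main result}
The bottom of the spectrum now requires no further work. For the essential
spectrum, we use that $f^*$ is constant, and therefore small, on any large ball
where $f$ vanishes.

\begin{theorem}\label{t:main}
Suppose that $\Gr$ has stronger weak-curvature growth than $\Hr$ or, more
generally, that \eqref{e:mean} holds.
\begin{enumerate}[{\rm a)}]
\item We have $\inf\sigma(\Delta_\Gr)\geq\inf\sigma(\Delta_\Hr)$.
\item If $m^\Hr(\Vr^\Hr)=\infty$, then
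$\inf\se(\Delta_\Gr)\geq\inf\se(\Delta_\Hr)$.
\item The conclusion of {\rm b)} also holds if $\sum_{n\geq0}1/E_n<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point a) follows from Proposition \ref{p:transfer} and \eqref{e:rayleigh}.

For b), fix $K\leq N$ and take $f\in\Cc_c(\Vr^\Gr)$ with $\|f\|=1$ and $f=0$ on
$B_N^\Gr$. Then $g_0=\dots=g_N=0$, so that $h_0=\dots=h_{N+1}$. Let $u$ be equal
to $0$ on $B_K^\Hr$ and to $f^*$ elsewhere. By \eqref{e:radial},
\[
\|u\|^2=\|f^*\|^2-m^\Hr(B_K^\Hr)\,h_0^2
\quad\text{and}\quad
Q_\Hr(u)=Q_\Hr(f^*)+E_Kh_0^2.
\]
With $C_K:=E_K+\mu_K(\Hr)\,m^\Hr(B_K^\Hr)$, the inequality
$\mu_K(\Hr)\|u\|^2\leq Q_\Hr(u)$ becomes
$\mu_K(\Hr)\|f^*\|^2\leq Q_\Hr(f^*)+C_Kh_0^2$. Proposition \ref{p:transfer} then
gives
\begin{equation}\label{e:cut}
\mu_K(\Hr)\leq Q_\Gr(f)+C_K\frac{h_0^2}{\|f^*\|^2}.
\end{equation}
Now $\|f^*\|^2\geq m^\Hr(B_N^\Hr)\,h_0^2$. Taking the infimum over $f$, we obtain
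\[
\mu_K(\Hr)\leq\mu_N(\Gr)+\frac{C_K}{m^\Hr(B_N^\Hr)}.
\]
We let $N\to\infty$, then $K\to\infty$, and conclude by \eqref{e:persson}.

For c), set $R_N:=\sum_{n>N}1/E_n$. Since $h_0=\sum_{n>N}(h_n-h_{n+1})$, the
Cauchy--Schwarz inequality gives $h_0^2\leq R_NQ_\Hr(f^*)\leq R_NQ_\Gr(f)$. As
$\|f^*\|\geq1$, \eqref{e:cut} yields $\mu_K(\Hr)\leq(1+C_KR_N)\,\mu_N(\Gr)$. We
take the same two limits.
\end{proof}

\begin{remark}\label{r:strength}
Points {\rm a)} and {\rm b)} contain \cite[Theorem 10.4]{BG}. Indeed $\Vr^\Hr$ is
infinite, so each of the two alternative hypotheses made there implies
$m^\Hr(\Vr^\Hr)=\infty$. Moreover, \eqref{e:mean} is just \eqref{e:growth} with
$\deg_+^\Hr$ and $\deg_-^\Hr$ replaced by their means $E_n/M_n$ and
$E_{n-1}/M_n$ over $S_n^\Hr$.
\end{remark}

\subsection{Weakly spherically symmetric graphs}
When the degrees of the two graphs agree, the majorant $h$ can be dispensed
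with. We recover in this way \cite[Theorem 9.4 and Corollary 10.8]{BG}, with no
condition on the measures.

\begin{corollary}
Let $\Gr$ and $\Hr$ satisfy $\deg_\pm^\Gr(x)=\deg_\pm^\Hr(y)$ whenever $|x|=|y|$.
Then $\inf\sigma(\Delta_\Gr)=\inf\sigma(\Delta_\Hr)$ and
$\inf\se(\Delta_\Gr)=\inf\se(\Delta_\Hr)$.
\end{corollary}

\begin{proof}
Equality holds in \eqref{e:mean} and \eqref{e:inner}. Hence \eqref{e:triangle} is
true with $(g_n-g_{n+1})^2$ in place of $(g_n-g_{n+1})_+^2$. The function
$y\mapsto g_{|y|}$ thus has norm $\|f\|$ and energy at most $Q_\Gr(f)$. It
vanishes on $B_N^\Hr$ if $f$ vanishes on $B_N^\Gr$. We apply \eqref{e:rayleigh}
and \eqref{e:persson}, and then exchange the two graphs.
\end{proof}

In general, the comparison of essential spectra does require a condition on
$\Hr$.

\begin{example}
Take two paths on $\N=\{0,1,\dots\}$, with $S_n=\{n\}$ and
\[
\Er^\Gr(n,n+1)=m^\Gr(n)=1,\qquad \Er^\Hr(n,n+1)=m^\Hr(n)=4^{-n}.
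\]
Both have $\deg_+=1$, while $\deg_-^\Gr(n)=1$ and $\deg_-^\Hr(n)=4$ for $n\geq1$.
So \eqref{e:growth} holds. In the normalized Dirac bases, and up to rank one, the
Laplacians are the Jacobi matrices with constant rows $(-1,2,-1)$ and
$(-2,5,-2)$. Therefore $\se(\Delta_\Gr)=[0,4]$ and $\se(\Delta_\Hr)=[1,9]$.
\end{example}

The next result shows that such a failure occurs for every weakly spherically
symmetric $\Hr$ not covered by b) or c), apart from the trivial case
$\inf\se(\Delta_\Hr)=0$.

\begin{proposition}\label{p:sharp}
Let $\Hr$ be weakly spherically symmetric with $\sum_{n\geq0}1/E_n=\infty$. There
is a graph $\Gr$ with stronger weak-curvature growth than $\Hr$ such that
$\inf\se(\Delta_\Gr)=0$.
\end{proposition}

\begin{proof}
Choose integers $0=N_0<N_1<\cdots$, and then numbers
$1=\rho_0\leq\rho_1\leq\cdots$, such that for $k\geq1$
\[
r_k:=\sum_{j=N_k}^{N_{k+1}-1}\frac1{E_j}\geq\frac k{M_{N_k}}
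\quad\text{and}\quad
\rho_kM_{N_k}\geq k\rho_{k-1}E_{N_k-1}.
\]
Let $\Gr$ be the path on $\N$, with $S_n=\{n\}$, whose weights are
$\Er^\Gr(n,n+1):=\rho_kE_n$ and $m^\Gr(n):=\rho_kM_n$ for $N_k\leq n<N_{k+1}$.
Then $\deg_+^\Gr(n)=E_n/M_n$ and $\deg_-^\Gr(n)\leq E_{n-1}/M_n$. The right-hand
sides are the values of $\deg_\pm^\Hr$ on $S_n^\Hr$, so \eqref{e:growth} holds.

For $k\geq1$, set $f_k(n):=r_k^{-1}\sum_{j=n}^{N_{k+1}-1}1/E_j$ if
$N_k\leq n<N_{k+1}$, and $f_k(n):=0$ otherwise. Since $f_k(N_k)=1$,
\[
Q_\Gr(f_k)=\rho_{k-1}E_{N_k-1}+\frac{\rho_k}{r_k}
\leq\frac2k\,\rho_kM_{N_k}\leq\frac2k\,\|f_k\|^2.
\]
Hence $\mu_N(\Gr)=0$ for all $N$, and \eqref{e:persson} applies.
\end{proof}

\section{Weyl asymptotics}\label{s:weyl}

We next recover \cite[Theorem 4.11]{BG}. The estimate below is the one obtained
there from the Hardy inequality and the Upside-Down Lemma. We merely observe
that both of its sides come from a single use of Young's inequality. We write
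$\deg(\cdot)$ for the operator of multiplication by $\deg$, and $\lambda_n$ for
the $n$-th eigenvalue, counted with multiplicity.

\begin{theorem}
Suppose that $\deg_+(x)\to\infty$ and $\deg_-(x)+\deg_0(x)=o(\deg_+(x))$ as
$|x|\to\infty$. Then $\Dc(\Delta_\Gr^{1/2})=\Dc(\deg^{1/2}(\cdot))$,
$\se(\Delta_\Gr)=\emptyset$ and
\[
\lim_{n\to\infty}\frac{\lambda_n(\Delta_\Gr)}{\lambda_n(\deg(\cdot))}=1.
\]
\end{theorem}

\begin{proof}
Let $0<\ve<1/2$ and $f\in\Cc_c(\Vr)$. We have
\[
Q_\Gr(f)-\langle f,\deg(\cdot)f\rangle=-\sum_{x,z}\Er(x,z)\overline{f(x)}f(z).
\]
We bound $2|f(x)f(z)|$ by $\ve|f(x)|^2+\ve^{-1}|f(z)|^2$ if $|z|=|x|+1$, and by
$|f(x)|^2+|f(z)|^2$ if $|z|=|x|$. This gives
\begin{align*}
|Q_\Gr(f)-\langle f,\deg(\cdot)f\rangle|
&\leq\langle f,(\ve\deg_++\ve^{-1}\deg_-+\deg_0)(\cdot)f\rangle\\
&\leq2\ve\langle f,\deg(\cdot)f\rangle+c_\ve\|f\|^2
\end{align*}
for some constant $c_\ve$, because $\ve^{-1}\deg_-+\deg_0\leq\ve\deg_+$ outside a
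finite set. As $\Cc_c(\Vr)$ is a core for both forms, their domains coincide and
the estimate extends to this domain. The operator $\deg(\cdot)$ has compact
resolvent. By the min-max principle \cite[Section XIII.1]{RS}, so does
$\Delta_\Gr$, and
\[
|\lambda_n(\Delta_\Gr)-\lambda_n(\deg(\cdot))|
\leq2\ve\lambda_n(\deg(\cdot))+c_\ve.
\]
We divide by $\lambda_n(\deg(\cdot))$, let $n\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Stochastic completeness}\label{s:sc}

The coupling of \cite{BG} has a second application, \cite[Theorem 11.2]{BG}, and
it can be avoided there too. We use the classical explosion test of
Khas'minskii \cite{Kh}, with one radial function for both graphs. For related
results under weak spherical symmetry, see \cite[Theorems 5 and 6]{KLW}.

Let $(X_t)$ be the minimal Markov chain with generator $-\tilde\Delta$, see
\cite{Nor}, and let $T_N$ be its exit time from $B_N$. Almost surely $T_N$
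increases to the explosion time $e(X)$. The graph is \emph{stochastically
complete} if $e(X)=\infty$ almost surely, for every starting point.

\begin{theorem}
Suppose that $\Gr$ has stronger weak-curvature growth than $\Hr$. If $\Gr$ is
stochastically complete, then $\Hr$ is stochastically complete.
\end{theorem}

\begin{proof}
Set $a_n:=\min_{S_n^\Gr}\deg_+^\Gr$, which is positive by \eqref{e:mean}, and
$b_n:=\max_{S_n^\Gr}(\deg_-^\Gr/\deg_+^\Gr)$. By \eqref{e:growth}, we have
$\deg_+^\Hr\leq a_n$ and $\deg_-^\Hr\geq b_n\deg_+^\Hr$ on $S_n^\Hr$. Define
\[
v_{-1}:=0,\qquad v_n:=\frac1{a_n}+b_nv_{n-1},\qquad
F_n:=\sum_{k=0}^{n-1}v_k,
\]
and put $F(z):=F_{|z|}$ on either graph. For $|z|=n$,
\[
-\tilde\Delta F(z)=\deg_+(z)v_n-\deg_-(z)v_{n-1}
=\frac{\deg_+(z)}{a_n}+\big(b_n\deg_+(z)-\deg_-(z)\big)v_{n-1}.
\]
This is at least $1$ on $\Gr$ and at most $1$ on $\Hr$. Started at $z\in B_N$ and
stopped at $T_N$, the chain has finitely many states, and the Dynkin formula
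reads
\[
\E_z[F(X_{t\wedge T_N})]
=F(z)+\E_z\Big[\int_0^{t\wedge T_N}(-\tilde\Delta F)(X_s)\,ds\Big].
\]
On $\Gr$ it gives $\E_z[t\wedge T_N]\leq F_{N+1}$, whence
$\E_z[e(X)]\leq\lim_nF_n$. As $\Gr$ is stochastically complete, $F_n\to\infty$. On
$\Hr$ it then gives, for every $t>0$,
\[
\PR_z(e(X)\leq t)\leq\PR_z(T_N\leq t)\leq\frac{F(z)+t}{F_{N+1}}
\longrightarrow0\quad\text{as }N\to\infty.\qedhere
\]
\end{proof}

\appendix
\section{The Persson formula}\label{s:persson}

We include the usual proof of \eqref{e:persson}. Let $D_N$ be the self-adjoint
operator in $\ell^2(B_N^c,m)$ associated with the closure of the restriction of
$Q_\Gr$ to $\Cc_c(B_N^c)$. Thus $\inf\sigma(D_N)=\mu_N(\Gr)$. The form
$Q_\Gr(f)-Q_\Gr(\bone_{B_N^c}f)$ involves only the values of $f$ on the finite
set $B_{N+1}$. Hence $\Delta_\Gr$ differs from $0\oplus D_N$ by a bounded operator
of finite rank. Such a perturbation preserves the essential spectrum, so
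\[
\mu_N(\Gr)\leq\inf\se(D_N)=\inf\se(\Delta_\Gr).
\]
Conversely, let $0\leq\lambda<\inf\se(\Delta_\Gr)$. The spectral projection
$\Pi:=\bone_{[0,\lambda]}(\Delta_\Gr)$ has finite rank. For $N\geq1$, choose a
unit vector $f_N\in\Cc_c(B_N^c)$ with $Q_\Gr(f_N)\leq\mu_N(\Gr)+1/N$. The sequence
$(f_N)$ tends weakly to $0$, so $\|\Pi f_N\|\to0$. The spectral theorem gives
$Q_\Gr(f_N)\geq\lambda(1-\|\Pi f_N\|^2)$, and therefore
$\lim_N\mu_N(\Gr)\geq\lambda$. This proves \eqref{e:persson}.

\end{document}
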